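\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\begin{document}

\title{Uniqueness of absolutely minimal Lipschitz extensions\\ into real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naor and Sheffield conjectured that every Lipschitz mapping from a closed subset of a length space to a bounded $\R$-tree has a unique absolutely minimal Lipschitz extension (AMLE). We disprove this, with compact domain and target, and we determine the targets for which the statement is true. Among absolute $1$-Lipschitz retracts, they are exactly the bounded $\R$-trees whose compact subtrees have countably many leaves. We also show that the conjecture holds for all complete bounded $\R$-trees if minimality is measured by local Lipschitz constants.
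\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Z$ be metric spaces. We write $\Lip_S(h)$ for the Lipschitz constant of $h:X\to Z$ on $S\subseteq X$, which is $0$ if $S$ has fewer than two points. Let $Y\subseteq X$ be nonempty and closed. A Lipschitz extension $u:X\to Z$ of $f:Y\to Z$ is an {\bf absolutely minimal Lipschitz extension} (AMLE) if
\begin{equation}\label{eq:amle}
\Lip_U(h)\ge \Lip_U(u)
\end{equation}
whenever $U\subseteq X\setminus Y$ is open and $h:X\to Z$ is Lipschitz and equals $u$ off $U$.

Naor and Sheffield~\cite{NS12} proved that AMLEs exist and are unique when $X$ is a locally compact length space and $Z$ is a finite metric tree. They conjectured that $X$ can be any length space and $Z$ any bounded $\R$-tree. We decide this conjecture, and more generally we find all the {\bf absolute $1$-Lipschitz retracts} for which their theorem holds. These are the spaces $Z$ such that every $Z$-valued Lipschitz mapping on a subset of a metric space extends to the whole space with the same constant.

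An {\bf $\R$-tree} is a geodesic metric space in which any two points $p,q$ are joined by a unique arc $[p,q]$. All $\R$-trees in this article are assumed to be complete. A {\bf subtree} is a nonempty closed connected subset, and a {\bf leaf} of a tree is a point interior to none of its arcs. A {\bf branch} of $T$ with {\bf base} $p$ is a component of $T\setminus\{p\}$. Call an $\R$-tree {\bf scattered} if each of its compact subtrees has at most countably many leaves. Our main result is:

\begin{theorem}\label{thm:main}
The following are equivalent for an absolute $1$-Lipschitz retract $Z$.
\begin{enumerate}
\item For every length space $X$ and every nonempty closed $Y\subseteq X$, every Lipschitz mapping $f:Y\to Z$ has a unique AMLE.
\item $Z$ is a bounded scattered $\R$-tree.
\end{enumerate}
If $(1)$ is required only for bounded $f$, then it holds if and only if $Z$ is a scattered $\R$-tree.
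\end{theorem}

Thus local compactness of $X$ is unnecessary, and the target can be far from finite. For example, an interval with a unit segment attached at each of its points is scattered. On the other hand, the conjecture fails for every compact $\R$-tree with uncountably many leaves. The counterexample is short.

\begin{theorem}\label{thm:example}
Let $T$ be a compact $\R$-tree with more than one point, each branch of which contains at least three leaves. Give $X=T\times[0,1]$ the $\ell_2$ product metric, and let $Y=T\times\{0\}$. Then the isometry $f:Y\to T$ given by $f(p,0)=p$ has at least two AMLEs.
\end{theorem}

One can take for $T$ the completion of the infinite rooted binary tree whose edges in generation $n$ have length $2^{-n}$.

The conjecture can be repaired by changing the quantity that is minimized. Write
$$
|\nabla u|(x)\eqdef\inf_{r>0}\Lip_{B(x,r)}(u),
$$
and call $u$ a {\bf strong AMLE} if it satisfies the definition above with~\eqref{eq:amle} replaced by
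$$
\sup_U|\nabla h|\ge\sup_U|\nabla u|.
$$

\begin{theorem}\label{thm:strong}
Let $X$ be a length space, $Y\subseteq X$ a nonempty closed set and $T$ an $\R$-tree. Every bounded Lipschitz mapping $f:Y\to T$ has a unique strong AMLE $\widetilde f$. It is an AMLE, and it is the only AMLE of $f$ if $T$ is scattered. Any two such mappings $f_1,f_2$ satisfy
\begin{equation}\label{eq:contraction}
\sup_{x\in X}d_T\big(\widetilde f_1(x),\widetilde f_2(x)\big)=\sup_{y\in Y}d_T\big(f_1(y),f_2(y)\big).
\end{equation}
\end{theorem}

\subsection{Background}
AMLEs go back to Aronsson~\cite{Aro67}. For real-valued functions, uniqueness is due to Jensen~\cite{Jen93} on bounded Euclidean domains, and to Peres, Schramm, Sheffield and Wilson~\cite{PSSW09} for bounded data on length spaces. The term ``strong AMLE'' is taken from~\cite{JS06}, where a measure-theoretic version is studied. For real-valued functions on length spaces, absolute minimality is equivalent to comparison with distance functions~\cite{CD07}. The tree-valued form of this property, $T$-comparison, was introduced in~\cite{NS12} and shown there to characterize AMLEs into finite trees. The uniqueness theorem of~\cite{NS12} allows any length space as a domain, but depends on that characterization. For Euclidean targets of higher dimension, Sheffield and Smart~\cite{SS12} gave examples of non-uniqueness and proposed a stronger notion of optimality. Approximate AMLEs for more general targets are constructed in~\cite{HL14}.

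We shall use the following results. Absolute $1$-Lipschitz retracts are the same as hyperconvex spaces~\cite{AP56}; in particular, pairwise intersecting closed balls in such a space have a common point.
\begin{itemize}
\item A metric space is a complete $\R$-tree if and only if it is a uniquely geodesic absolute $1$-Lipschitz retract (Kirk~\cite{Kir98}).
\item Every $1$-Lipschitz self-map of a bounded absolute $1$-Lipschitz retract has a fixed point (Sine~\cite{Sin79} and Soardi~\cite{Soa79}; see~\cite{Bai88}).
\item If $H$ is a bounded upper semicontinuous function on a complete metric space, $x_0$ is a point and $\eta>0$, then there is $x$ with $H(x)\ge H(x_0)$ and $H(w)\le H(x)+\eta\, d(x,w)$ for all $w$ (Ekeland~\cite{Eke74}).
\item There is a nonnegative Lipschitz function on a subset of a length space that has two distinct real-valued AMLEs~\cite[Section~5]{PSSW09}.
\end{itemize}

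\subsection{Outline}
In Section~\ref{s:comparison} we show that $T$-comparison characterizes strong AMLEs for every $\R$-tree, and that it characterizes AMLEs when $T$ is scattered. The second statement is the main step. Section~\ref{s:uniqueness} proves a maximum principle for the distance between two mappings. It is based on the convexity inequality of Armstrong and Smart~\cite{AS10} (see also~\cite{ACJS11}), which is used in~\cite{NS12} as well. In Section~\ref{s:existence} the same principle shows that a tree-valued version of the tug of war approximation of~\cite{PSSW09} converges, which completes the proof of Theorem~\ref{thm:strong}. The examples are in Section~\ref{s:examples}.

\subsection{An open question}
Theorem~\ref{thm:main} concerns all domains at once. The proof of Theorem~\ref{thm:example} uses isometric copies of tripods in $X$, and we do not know the answer to the following.

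\begin{question}
Does every bounded Lipschitz mapping from a nonempty closed subset of Euclidean $\R^n$ to an $\R$-tree have only one AMLE?
\end{question}

\section{Comparison and absolute minimality}\label{s:comparison}

In Sections~\ref{s:comparison}--\ref{s:existence}, $X$ is a length space, $Y\subseteq X$ is nonempty and closed, and $T$ is an $\R$-tree. Both metrics are denoted by $d$. The balls $B(x,r)$ are open, so that $B(x,r+r')=\bigcup_{y\in B(x,r)}B(y,r')$. Paths are parametrized by arclength, and $|P|<\infty$ is the length of $P$.

If $u$ is Lipschitz, then $|\nabla u|$ is bounded and upper semicontinuous, and $d(u(y),u(y'))\le\int_P|\nabla u|$ for every path $P$ from $y$ to $y'$. Cutting a path at its first and last visits to the boundary of an open set $U$ gives
\begin{equation}\label{eq:cut}
\Lip_U(u)\le\max\Big\{\sup_U|\nabla u|,\ \Lip_{\partial U}(u)\Big\}.
\end{equation}
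Similarly, a mapping that is Lipschitz on $\overline U$ and on $X\setminus U$ is Lipschitz on $X$. It follows that a Lipschitz extension $u$ with values in an absolute $1$-Lipschitz retract is an AMLE if and only if
\begin{equation}\label{eq:boundary}
\Lip_U(u)=\Lip_{\partial U}(u)\quad\text{for every open }U\subseteq X\setminus Y.
\end{equation}

\begin{lemma}\label{l:hull}
An AMLE or strong AMLE $u$ of $f:Y\to T$ takes values in every subtree $K$ that contains $f(Y)$. In particular, $u$ is bounded if $f$ is.
\end{lemma}

\begin{proof}
Let $U=u^{-1}(T\setminus K)$. If $u$ is a strong AMLE, compare it with its nearest point projection to $K$, which is locally constant on $U$. If $u$ is an AMLE, apply~\eqref{eq:boundary} to $u^{-1}(J)$ for each component $J$ of $T\setminus K$, noting that $u$ is constant on the boundary of this set. In both cases $|\nabla u|=0$ on $U$. Hence $u$ is constant along any path from $x\in U$ to $Y$, up to its first exit from $U$. This gives $u(x)\in K$, so $U$ is empty.
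\end{proof}

Following~\cite{NS12}, we say that $u:X\to T$ satisfies {\bf $T$-comparison} if for all $t\in T$, open $W\subseteq X\setminus Y$, $z\in X\setminus W$, $b\ge0$ and $c\in\R$, the inequality $d(t,u(\cdot))\le b\,d(\cdot,z)+c$ holds on $W$ as soon as it holds on $\partial W$.

For bounded $g:X\to\R$ put $g^r(x)\eqdef\sup_{B(x,r)}g$. A bounded mapping $u:X\to T$, not necessarily continuous, is {\bf $\e$-convex} if for every $t\in T$ the function $g=d(t,u(\cdot))$ satisfies
\begin{equation}\label{eq:convex}
2g^\e(x)\le g(x)+g^{2\e}(x)\quad\text{whenever }d(x,Y)\ge2\e.
\end{equation}

\begin{proposition}\label{p:equiv}
The following are equivalent for a bounded Lipschitz mapping $u:X\to T$, and they imply that $u$ is an AMLE of $u|_Y$.
\begin{enumerate}
\item[(a)] $u$ is a strong AMLE of $u|_Y$.
\item[(b)] Let $t\in T$, $g=d(t,u(\cdot))$ and $b>0$. If $F:X\to[0,\infty)$ is $b$-Lipschitz, $R\subseteq X\setminus Y$ is open, $g>F$ on $R$ and $g=F$ on $\partial R$, then $|\nabla u|\le b$ on $R$.
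\item[(c)] $u$ satisfies $T$-comparison.
\item[(d)] $u$ is $\e$-convex for every $\e>0$.
\item[(e)] $u$ is $\e$-convex for arbitrarily small values of $\e$.
\end{enumerate}
\end{proposition}

The proof uses a lemma on prolonging steep paths. By a {\bf $U$-path} we mean a path that lies in $U$, except possibly for its endpoints.

\begin{lemma}\label{l:ascent}
Let $u$ be a bounded Lipschitz mapping satisfying {\rm (e)}. Let $U\subseteq X\setminus Y$ be open, $\beta>0$, $t\in T$ and $g=d(t,u(\cdot))$. If $P$ is a $U$-path from $x_0$ to $x\in U$ with $g(x)-g(x_0)>\beta|P|$, then there is a $U$-path $Q$ from $x_0$ to some $y\in\partial U$ with $g(y)-g(x_0)>\beta|Q|$.
\end{lemma}

\begin{proof}
Let $L=\Lip_X(u)$ and $S=g(x)-g(x_0)-\beta|P|$. Choose $\e$ such that $u$ is $\e$-convex and $(5L+2\beta)\e<S$. Put $w_j=P(j\e)$ for $0\le j\le n=\lfloor |P|/\e\rfloor$. Since $g(w_n)-g(x_0)-\beta n\e\ge S-L\e>0$, there is a last $j<n$ with $g(w_{j+1})-g(w_j)>\beta\e$. The point $z_0=w_j$ then satisfies
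$$
g(z_0)-g(x_0)-\beta j\e\ge S-2L\e\qquad\text{and}\qquad g^\e(z_0)>g(z_0)+\beta\e.
$$

Suppose that $B(z_k,2\e)\subseteq U$ and $g^\e(z_k)>g(z_k)+\beta\e$. By~\eqref{eq:convex} we have $g^{2\e}(z_k)>g^\e(z_k)+\beta\e$, so there is $z_{k+1}\in B(z_k,\e)$ with
$$
g^\e(z_{k+1})>g^\e(z_k)+\beta\e\ge g(z_{k+1})+\beta\e.
$$
Since $g$ is bounded, this process reaches an index $k$ with $B(z_k,2\e)\not\subseteq U$. Let $Q$ follow $P$ up to $z_0$, pass through $z_1,\dots,z_k$ along paths of length less than $\e$, and then go along a path of length less than $2\e$ to a point $y$ where it first leaves $U$. Then $|Q|\le(j+k+2)\e$ and
$$
g(y)\ge g^\e(z_k)-3L\e\ge g(z_0)+k\beta\e-3L\e.
$$
Therefore $g(y)-g(x_0)-\beta|Q|\ge S-(5L+2\beta)\e>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:equiv}]
(a)$\Rightarrow$(b). Let $h=u$ off $R$, and for $x\in\overline R$ let $h(x)$ be the point of $[t,u(x)]$ at distance $F(x)$ from $t$. The two definitions agree on $\partial R$, and $h$ is Lipschitz. If $x\in R$, then $F(x)<g(x)$, so $h(x')\in[t,u(x)]$ for all $x'$ near $x$. Thus $|\nabla h|\le b$ on $R$, and (a) gives the same bound for $u$.

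(b)$\Rightarrow$(c). We may assume that $b>0$, the case $b=0$ following by a limit. Write $g=d(t,u(\cdot))$ and $C=b\,d(\cdot,z)+c$, and suppose that $g\le C$ on $\partial W$ while $g(x)>C(x)$ for some $x\in W$. Property (b) applies to $F=\max\{C,0\}$ and $R=\{w\in W:g(w)>F(w)\}$. Let $P$ be a path from $x$ to $z$, and let $x_0$ be its first point outside $\{w\in W: g(w)>C(w)\}$. Then $g(x_0)\le C(x_0)$. Before $x_0$, every point of $P$ at which $g\ne0$ lies in $R$, so $g$ is $b$-Lipschitz along this part of $P$. Hence $g(x)\le b|P|+c$. Taking the infimum over $P$ gives $g(x)\le C(x)$, a contradiction.

(c)$\Rightarrow$(d). Take $W=B(x,2\e)\setminus\{x\}$, $z=x$, $c=g(x)$ and $b=(g^{2\e}(x)-g(x))/(2\e)$. Comparison gives $g^\e(x)\le g(x)+b\e$, which is~\eqref{eq:convex}.

Clearly (d) implies (e). Finally, assume (e), let $U\subseteq X\setminus Y$ be open, and let $0<\beta<\sup_U|\nabla u|$. There is a path $P$ in $U$ whose endpoints satisfy $d(u(x_0),u(x))>\beta|P|$. Lemma~\ref{l:ascent} with $t=u(x_0)$ gives a $U$-path $Q$ from $x_0$ to $y\in\partial U$ with $d(u(x_0),u(y))>\beta|Q|$. Apply the lemma again, to the reversal of $Q$ and with $t=u(y)$. We obtain a $U$-path $Q'$ joining $y,y'\in\partial U$ with $d(u(y),u(y'))>\beta|Q'|$. So every Lipschitz $h$ that equals $u$ off $U$ has $\sup_U|\nabla h|>\beta$, which proves (a). We also get $\sup_U|\nabla u|\le\Lip_{\partial U}(u)$, so $u$ is an AMLE by~\eqref{eq:cut}.
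\end{proof}

The rest of this section is devoted to the converse for scattered trees.

\begin{proposition}\label{p:scattered}
If $T$ is scattered, then every bounded AMLE $u:X\to T$ is a strong AMLE.
\end{proposition}

We will show that a violation of (b) can be localized so that it takes place over a single arc of $T$, and then that such a violation contradicts~\eqref{eq:boundary}. The next two lemmas serve these two purposes.

\begin{lemma}\label{l:arc}
Let $T$ be scattered, $t\in T$, and let $A\subseteq T\setminus\{t\}$ be nonempty and bounded. Then there are a branch $J\not\ni t$ and a point $q\in T$ such that $\emptyset\ne A\cap J\subseteq[t,q]$.
\end{lemma}

\begin{proof}
Order $T$ by declaring $p\preceq p'$ if $p\in[t,p']$. Call a branch admissible if it meets $A$ and does not contain $t$. Such branches exist, and they are closed upwards. By completeness, a bounded totally ordered set lies in some $[t,q]$. So, if the lemma fails, every admissible branch $J$ contains incomparable points $a_0,a_1\in A$.

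Fix $\eta>0$. Choose incomparable $p_0,p_1\in J$ with $p_i\prec a_i$, and let $J_i'$ be the branch with base $p_i$ that contains $a_i$. Pick $a_i'\in A\cap J_i'$ whose distance from $t$ is within $\eta$ of the supremum over $A\cap J_i'$. Let $J_i$ be a branch containing $a_i'$ whose base is an interior point of $[p_i,a_i']$ within distance $\eta$ of $a_i'$. Then $J_0,J_1\subseteq J$ are admissible, their bases are incomparable, and $\diam(A\cap J_i)\le4\eta$.

Iterating, we get nested admissible branches $J_w$, indexed by nonempty finite binary words, with $\diam(A\cap J_w)\le2^{-|w|}$. Along $\xi\in\{0,1\}^\N$ the sets $A\cap J_w$ shrink to a point $\ell(\xi)$. The mapping $\ell$ is continuous, and distinct sequences give incomparable points. Hence $\bigcup_\xi[t,\ell(\xi)]$ is a compact subtree in which every $\ell(\xi)$ is a leaf. This is impossible, since $T$ is scattered.
\end{proof}

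\begin{lemma}\label{l:local}
Let $u:X\to T$ be Lipschitz, let $\pi$ be the nearest point projection onto an arc $\gamma=[t,q]$, and put $\psi=d(t,\pi(u(\cdot)))$. Let $x\in X$, $L=|\nabla u|(x)$, $0<b<L$ and $k>0$. Suppose that all $w$ in a neighborhood $\Omega$ of $x$ satisfy
\begin{align}
|\nabla u|(w)&\le b\qquad\text{if }u(w)\notin\gamma,\label{eq:side}\\
|\nabla u|(w)&\le L-k\big(\psi(w)-\psi(x)-b\,d(x,w)\big).\label{eq:decay}
\end{align}
Then there is an open set $U$ with $x\in U\subseteq\Omega$ and $\Lip_{\partial U}(u)<L$.
\end{lemma}

\begin{proof}
First let $P$ be a path in $\Omega$ from $y$ to $y'$, of length $\ell$, on which $|\nabla u|\le\Lambda$ for some $\Lambda>b$. We claim that
\begin{equation}\label{eq:path}
d(u(y),u(y'))\le b\ell+\Big(1-\frac b\Lambda\Big)\Delta,\qquad\text{where }\Delta=|\psi(y')-\psi(y)|.
\end{equation}
This is immediate from~\eqref{eq:side} if $P$ misses $u^{-1}(\gamma)$. Otherwise, at the first and last visits of $P$ to $u^{-1}(\gamma)$, the values of $u$ are $\pi(u(y))$ and $\pi(u(y'))$. These points are at distance $\Delta$, so the part of $P$ between the two visits has length at least $\Delta/\Lambda$. Applying~\eqref{eq:side} to the other two parts gives $d(u(y),u(y'))\le\Delta+b(\ell-\Delta/\Lambda)$, as claimed.

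Put $\kappa=L-b$, $b'=b+\kappa/2$ and $L'=L+\kappa^2/(8L)$. Choose $r>0$ such that $B(x,4r)\subseteq\Omega$ and $|\nabla u|\le L'$ on $B(x,4r)$. For $0<\delta<\kappa^2/(8L)$ consider the open neighborhood of $x$ given by
$$
U_\delta\eqdef\big\{y\in B(x,r):\ \psi(y)-\psi(x)>b'd(x,y)-\delta\big\}.
$$
Suppose that $\Lip_{\partial U_\delta}(u)\ge L$ for all such $\delta$. Then for each $\delta$ there are $y,y'\in\partial U_\delta$ with $\psi(y)\le\psi(y')$, and a path $P$ from $y$ to $y'$ of length $\ell\in(0,3r)$, such that
\begin{equation}\label{eq:steep}
d(u(y),u(y'))\ge(L-\delta)\ell.
\end{equation}
This path lies in $B(x,4r)$. By~\eqref{eq:path} with $\Lambda=L'$, and since $L'/(L'-b)\le L/\kappa$,
$$
\frac\Delta\ell\ge L'-\frac{L'}{L'-b}(L'-L+\delta)\ge L'-\frac\kappa4.
$$
As $\psi$ is $L'$-Lipschitz along $P$, the point $w=P(\tau)$ satisfies
$$
\psi(w)\ge\psi(y')-L'(\ell-\tau)\ge\psi(y)+L'\tau-\kappa\ell/4.
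$$
Using $y\in\overline{U_\delta}$ and $d(x,w)\le d(x,y)+\tau$, we deduce that
$$
\psi(w)-\psi(x)-b\,d(x,w)\ge\frac\kappa2d(x,y)+\kappa\tau-\frac{\kappa\ell}4-\delta.
$$
Insert this into~\eqref{eq:decay} and average over $\tau\in[0,\ell]$. By~\eqref{eq:steep},
$$
L-\delta\le\frac1\ell\int_P|\nabla u|\le L-\frac{k\kappa}4\big(d(x,y)+\ell\big)+k\delta.
$$
Hence $d(x,y)+\ell\to0$ as $\delta\to0$.

This has two consequences. First, for small $\delta$ both $y$ and $y'$ lie in $B(x,r)$, so they satisfy the inequality defining $U_\delta$ with equality, and therefore $\Delta\le b'\ell$. Second, by upper semicontinuity we may use~\eqref{eq:path} with constants $\Lambda$ that tend to $L$. Letting $\delta\to0$ in~\eqref{eq:path} and~\eqref{eq:steep} gives $L\le b+(1-b/L)b'$. This is false because $b'<L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:scattered}]
We first reduce to the case of complete $X$. The completion $\widehat X$ is a length space, and $u$ extends to it. If $V\subseteq\widehat X$ is open and misses the closure of $Y$, then $V\cap X$ is dense in $V$, and its boundary in $X$ is contained in $\partial V$. So~\eqref{eq:boundary} persists in $\widehat X$. By density, $\e$-convexity on $\widehat X$ implies $\e$-convexity on $X$. In view of Proposition~\ref{p:equiv}, it is therefore enough to prove (b) when $X$ is complete.

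Let $t,g,b,F,R$ be as in (b), and suppose that $E=\{w\in R:|\nabla u|(w)>b\}$ is nonempty. Since $g>0$ on $R$, Lemma~\ref{l:arc} applies to $A=u(E)$. It gives a branch $J$, with base $p$, and an arc $\gamma=[t,q]$. Replace $R$ by $R\cap u^{-1}(J)$ and $F$ by $\max\{F,d(t,p)\}$. The hypotheses of (b) still hold, $E$ is still nonempty, and now $u(E)\subseteq\gamma$. Define $\psi$ as in Lemma~\ref{l:local}.

Let $\varphi=g-F$ on $R$ and $\varphi=0$ off $R$. This function is continuous, nonnegative and bounded, say by $M$. Hence
$$
H\eqdef\varphi\cdot\max\{|\nabla u|-b,0\}
$$
is bounded and upper semicontinuous, and it is positive exactly on $E$. Fix $x_0\in E$, and let $x$ be given by Ekeland's principle with $\eta=(H(x_0)/2M)^2$. Then $x\in E$. Writing $L=|\nabla u|(x)$ and $\kappa=L-b$, we have $\kappa\ge H(x)/M\ge H(x_0)/M$, so $\eta\le\kappa^2/4$. For $w\in R$ it follows that
$$
\varphi(w)\big(|\nabla u|(w)-b\big)\le\kappa\varphi(x)+\frac{\kappa^2}4d(x,w),
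$$
that is,
$$
|\nabla u|(w)\le L-\frac{\kappa}{\varphi(w)}\Big(\varphi(w)-\varphi(x)-\frac\kappa4d(x,w)\Big).
$$
Since $\varphi$ is Lipschitz on $R$ and $\varphi(x)>0$, replacing the denominator by $\varphi(x)$ changes the right hand side by $O(d(x,w)^2)$ as $w\to x$. Thus, with $k=\kappa/\varphi(x)$, all $w$ near $x$ satisfy
$$
|\nabla u|(w)\le L-k\Big(\varphi(w)-\varphi(x)-\frac\kappa2d(x,w)\Big).
$$
Now $g\ge\psi$, with equality at $x$, and $F$ is $b$-Lipschitz. Hence $\varphi(w)-\varphi(x)\ge\psi(w)-\psi(x)-b\,d(x,w)$. So~\eqref{eq:decay} holds near $x$ with $b+\kappa/2$ in place of $b$, and so does~\eqref{eq:side}, because $u(E)\subseteq\gamma$. Lemma~\ref{l:local} gives an open $U$ with $x\in U\subseteq R$ and $\Lip_{\partial U}(u)<L\le\Lip_U(u)$. This contradicts~\eqref{eq:boundary}.
\end{proof}

\section{Uniqueness}\label{s:uniqueness}

The following maximum principle holds for every $\R$-tree. We state it at a fixed scale, without assuming continuity, so that it can be used for existence too.

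\begin{lemma}\label{l:max}
Let $u,v:X\to T$ be bounded and $\e$-convex. Suppose that $d(u(x),u(x'))\le\theta$ and $d(v(x),v(x'))\le\theta$ whenever $d(x,x')<\e$. Put $N=\{x\in X:d(x,Y)<2\e\}$. Then
$$
\sup_{x\in X}d(u(x),v(x))\le K\eqdef\sup_{x\in N}d(u(x),v(x))+6\theta.
$$
\end{lemma}

\begin{proof}
Fix $o\in T$ and define four bounded functions on $X$:
\begin{align*}
\alpha(x)&\eqdef\sup_{y\in B(x,\e)}d(u(y),v(x))-d(u(x),v(x)),\\
\beta(x)&\eqdef\sup_{y\in B(x,\e)}d(u(x),v(y))-d(u(x),v(x)),\\
D(x)&\eqdef d(u(x),v(x))+\alpha(x)+\beta(x),\\
\Phi(x)&\eqdef\sup_{y\in B(x,\e)}\max\{d(o,u(y)),d(o,v(y))\}.
\end{align*}
Note that $0\le\alpha,\beta\le\theta$. We will show that $D\le K$.

Let $x$ be any point with $D(x)>K$. Then $x\notin N$ and $d(u(x),v(x))>4\theta$. Let $m$ be the midpoint of $[u(x),v(x)]$. The sets $u(B(x,2\e))$ and $v(B(x,2\e))$ lie in distinct branches $J_u$ and $J_v$ with base $m$. Writing $g=d(m,u(\cdot))$ and $h=d(m,v(\cdot))$, we thus have $d(u(y),v(y'))=g(y)+h(y')$ for $y,y'\in B(x,2\e)$. Consequently, on $B(x,\e)$,
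\begin{equation}\label{eq:split}
\alpha=g^\e-g,\qquad\beta=h^\e-h,\qquad D=g^\e+h^\e.
\end{equation}

Given $\eta>0$, by~\eqref{eq:convex} there is $x'\in B(x,\e)$ with $g^\e(x')\ge g^\e(x)+\alpha(x)-\eta$. We call the passage from $x$ to $x'$ a {\bf $u$-step}. Since $g(x')\le g^\e(x)$ and $h^\e(x')\ge h(x)$, it satisfies
\begin{equation}\label{eq:step}
\alpha(x')\ge\alpha(x)-\eta,\qquad D(x')\ge D(x)+\alpha(x)-\beta(x)-\eta.
\end{equation}
If $o\notin J_u$, then $\Phi(x')\ge d(o,m)+g^\e(x')\ge d(o,m)+g(x)+2\alpha(x)-\eta$. On the other hand, $g(x)=h(x)$ gives $\Phi(x)\le d(o,m)+g(x)+\max\{\alpha(x),\beta(x)\}$. So in this case
\begin{equation}\label{eq:away}
\Phi(x')\ge\Phi(x)+2\alpha(x)-\max\{\alpha(x),\beta(x)\}-\eta.
\end{equation}
A {\bf $v$-step} is defined symmetrically and obeys the symmetric estimates. At least one of the conditions $o\notin J_u$, $o\notin J_v$ holds.

Suppose now that $D>K$ somewhere. If $D(x)>K$ and $\alpha(x)=\beta(x)=0$, then~\eqref{eq:split} shows that $D\ge g(x)+h(x)=D(x)$ on $B(x,\e)$. Walk toward $Y$ in steps shorter than $\e$. Since $D\le K$ on $Y$, we meet a point at which $D>K$ and $\max\{\alpha,\beta\}>0$. Let $\sigma$ be the value of $\max\{\alpha,\beta\}$ there.

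Let $\mathcal K\subseteq\R^4$ be the closure of the range of $(\alpha,\beta,D,\Phi)$. It is compact. Among the points of $\mathcal K$ at which one of the first two coordinates is at least $\sigma$, maximize the third coordinate, and subject to that the fourth. Denote a maximizer by $(\alpha_*,\beta_*,D_*,\Phi_*)$. Then $D_*>K$, and the maximizer is the limit of the values at some points $x_n$ with $D(x_n)>K$.

By symmetry, assume that $\alpha_*\ge\beta_*$. Make a $u$-step from $x_n$ with $\eta=1/n$, and pass to a subsequential limit in $\mathcal K$. By~\eqref{eq:step}, its first coordinate is at least $\sigma$ and its third is at least $D_*+\alpha_*-\beta_*$. Hence $\alpha_*=\beta_*\ge\sigma$. Next make from each $x_n$ a $u$-step if $o\notin J_u$, and a $v$-step otherwise. By~\eqref{eq:step} and~\eqref{eq:away}, a subsequential limit has one of its first two coordinates at least $\sigma$, its third at least $D_*$, and its fourth at least $\Phi_*+\sigma$. This contradicts the choice of the maximizer.
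\end{proof}

Let $u,v$ be strong AMLEs of bounded mappings, and let $L$ bound their Lipschitz constants. By Lemma~\ref{l:hull} and Proposition~\ref{p:equiv}, Lemma~\ref{l:max} applies to them for every $\e>0$, with $\theta=L\e$. It gives
$$
\sup_Xd(u,v)\le\sup_Yd(u,v)+10L\e.
$$
Letting $\e\to0$ proves~\eqref{eq:contraction}, and with it the uniqueness of strong AMLEs. Together with Propositions~\ref{p:equiv} and~\ref{p:scattered}, this proves all of Theorem~\ref{thm:strong} except for existence.

\section{Existence}\label{s:existence}

Let $S\subseteq T$ be nonempty and bounded, and put $r(S)=\frac12\diam S$. The closed balls of radius $r(S)$ centered in $S$ intersect pairwise, so they have a common point $c(S)$. We claim that
\begin{equation}\label{eq:center}
\sup_{p\in S}d(t,p)=d(t,c(S))+r(S)\qquad\text{for all }t\in T.
\end{equation}
One inequality is the triangle inequality. For the other, write $c=c(S)$ and take the supremum over $p,p'\in S$ in the four point inequality for trees,
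$$
d(t,c)+d(p,p')\le\max\{d(t,p)+d(c,p'),\ d(t,p')+d(c,p)\}.
$$
By~\eqref{eq:center}, the point $c(S)$ is unique and lies in every closed ball containing $S$. Also, if $S$ and $S'$ are within Hausdorff distance $\eta$, then~\eqref{eq:center} with $t=c(S)$ and $t=c(S')$ gives $d(c(S),c(S'))\le\eta$.

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:strong}]
Let $L=\Lip_Y(f)$, and let $K\subseteq T$ be a closed ball containing $f(Y)$. It is an $\R$-tree, so the space of all mappings $X\to K$, with the supremum metric, is a bounded absolute $1$-Lipschitz retract. For $\delta>0$, consider the self-map of this space that sends $u$ to the mapping equal to $f$ on $Y$ and to $c\big(u(B(x,\delta))\big)$ at $x\notin Y$. It is $1$-Lipschitz, so it has a fixed point $u_\delta$. By~\eqref{eq:center} and the triangle inequality, for every $t\in T$ the function $g=d(t,u_\delta(\cdot))$ satisfies
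\begin{equation}\label{eq:sub}
2g(x)\le\sup_{B(x,\delta)}g+\inf_{B(x,\delta)}g\qquad\text{for }x\notin Y.
\end{equation}

Let $\rho(x,x')$ be $\delta$ times the least number of steps shorter than $\delta$ needed to go from $x$ to $x'$. Then $d\le\rho\le d+\delta$, and $\rho(x,x')\le k\delta$ if $k\in\N$ and $d(x,x')<k\delta$. We claim that
\begin{equation}\label{eq:lip}
d(u_\delta(z),u_\delta(x))\le L\rho(z,x)\qquad\text{for all }z,x\in X.
\end{equation}
It suffices to show that if $z$ satisfies this inequality for all $x\in Y$, then it satisfies it for all $x\in X$. Indeed, this applies to every $z\in Y$, and then by symmetry to every $z\in X$.

So fix such a $z$ and put $g=d(u_\delta(z),u_\delta(\cdot))$. Suppose that $g(x_1)>L\rho(z,x_1)$, with $\rho(z,x_1)$ as small as possible. The predecessor $x_0$ of $x_1$ on a shortest chain from $z$ satisfies $g(x_1)-g(x_0)>\beta$ for some $\beta>L\delta$. Since $x_1\notin Y$, by~\eqref{eq:sub} there is $x_2\in B(x_1,\delta)$ with $g(x_2)-g(x_1)>\beta$. Then $g(x_2)>L\rho(z,x_2)$, so $x_2\notin Y$, and we can continue forever. This contradicts the boundedness of $g$ and proves~\eqref{eq:lip}.

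Next we show that $u_\delta$ is $\e$-convex for $\e=k\delta$, $k\in\N$. Let $g=d(t,u_\delta(\cdot))$ and $d(x,Y)\ge2\e$. Put $m_0=g(x)$ and $m_j=g^{j\delta}(x)$ for $j\ge1$. If $1\le j<2k$ and $y\in B(x,j\delta)$, then $y\notin Y$, and $B(y,\delta)$ is contained in $B(x,(j+1)\delta)$ and meets $\{x\}\cup B(x,(j-1)\delta)$. Thus~\eqref{eq:sub} gives $2m_j\le m_{j+1}+m_{j-1}$. The sequence $m_0,\dots,m_{2k}$ is therefore convex, and $2m_k\le m_0+m_{2k}$, as required.

Let $\delta,\delta'\le\e$ be powers of $1/2$, and let $\e$ be one as well. By~\eqref{eq:lip}, Lemma~\ref{l:max} applies to $u_\delta$ and $u_{\delta'}$ with $\theta=L\e$, and these mappings are within $4L\e$ of each other on $N$. Hence $\sup_Xd(u_\delta,u_{\delta'})\le10L\e$. It follows that $u_{2^{-n}}$ converges uniformly to an extension $\widetilde f$ of $f$. It is bounded, $L$-Lipschitz by~\eqref{eq:lip}, and $2^{-n}$-convex for every $n$. By Proposition~\ref{p:equiv} it is a strong AMLE.
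\end{proof}

\begin{remark}{\em
Applying Lemma~\ref{l:max} to $\widetilde f$ and $u_\delta$ with $\e=\delta$ gives
$$
\sup_Xd\big(u_\delta,\widetilde f\big)\le10\,\Lip_Y(f)\,\delta\qquad\text{for every }\delta>0.
$$
This extends to all $\R$-trees the linear rate of convergence obtained in~\cite{PSSW09} for real-valued functions.}
\end{remark}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:example}}\label{s:examples}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We show that the projection $u(p,r)=p$ is an AMLE of $f$ but not a strong AMLE. Theorem~\ref{thm:strong} then supplies a second AMLE.

The mapping $u$ is $1$-Lipschitz, and it is an isometry on each slice $T\times\{r\}$. So~\eqref{eq:boundary} will follow once we know that every nonempty open $U\subseteq X\setminus Y$ has two boundary points in a common slice. Suppose that some $U$ does not. Take $r_0$ for which $\{p:(p,r_0)\in U\}$ is nonempty. This open subset of $T$ has at most one boundary point, so it contains a branch, and hence three distinct leaves $p_1,p_2,p_3$. Define
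\begin{align*}
I&\eqdef\{r\in[0,1]:\ (p_i,r)\in U\text{ for at least two indices }i\},\\
O&\eqdef\{r\in[0,1]:\ (p_i,r)\notin\overline U\text{ for at least two indices }i\}.
\end{align*}
These sets are open and disjoint, with $r_0\in I$ and $0\notin I$. By connectedness there is $r\notin I\cup O$. At most one of the points $(p_i,r)$ lies in $\partial U$, so after relabeling we have $(p_1,r)\in U$, $(p_2,r)\notin\overline U$ and $(p_3,r)\in\partial U$. The arc $[p_1,p_2]\times\{r\}$ meets $\partial U$ and does not contain $(p_3,r)$. We have found two boundary points in one slice, a contradiction.

Now fix $t\in T$, let $p\in T$ be a farthest point from $t$, and put $a=d(t,p)$. For $0<\e<\min\{a,1/2\}$ let $p_\e\in[t,p]$ be at distance $\e$ from $p$. At $x=(p_\e,1)$, the function $g=d(t,u(\cdot))$ satisfies $g(x)=a-\e$ and $g^\e(x)=g^{2\e}(x)=a$. This violates~\eqref{eq:convex}, so $u$ is not a strong AMLE by Proposition~\ref{p:equiv}.
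\end{proof}

It remains to deal with unbounded targets. A {\bf ray} is an isometric copy of $[0,\infty)$. For trees without rays we use a comb on which two extensions alternate their roles. A similar pattern appears in the non-uniqueness example for $\R^2$-valued tight extensions in~\cite{SS12}.

\begin{lemma}\label{l:unbounded}
If $T$ is an unbounded $\R$-tree, then some Lipschitz mapping from a nonempty closed subset of a length space to $T$ has two AMLEs.
\end{lemma}

\begin{proof}
Suppose first that $T$ contains a ray. In the example from~\cite{PSSW09} quoted in the introduction, we may replace the subset by its closure. Both extensions take values in $[0,\infty)$ by Lemma~\ref{l:hull}. By~\eqref{eq:boundary}, they remain AMLEs when $[0,\infty)$ is embedded isometrically in $T$.

Assume now that $T$ contains no ray. Fix $t\in T$ and write $T_p=\{q\in T:p\in[t,q]\}$. There is a point $o$ such that $T_o$ is unbounded, while $T_p$ is bounded for every $p\in T_o$ with $d(o,p)=1$; otherwise we could build a ray from $t$ in unit steps. We can therefore choose $z_1,z_2,\ldots\in T_o$ with $d(o,z_n)\ge2^{n+4}$ such that the points $p_n\in[o,z_n]$ at distance $1$ from $o$ satisfy $p_{n+1}\ne p_n$. The arc $[z_n,z_{n+1}]$ passes through $p_n$ and then $p_{n+1}$. Put $c_n=d(p_n,p_{n+1})\le2$, and let $\gamma_n(s)$ be the point of $[p_n,z_n]$ at distance $s$ from $p_n$.

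Let $\sigma_n=2-2^{-n}$ for $n\ge0$. Starting from $a_1=1$, define
$$
e_n\eqdef\frac{a_n+c_n}{\sigma_{n-1}},\qquad a_{n+1}\eqdef\sigma_ne_n-c_n.
$$
Then $a_n\le a_{n+1}$ and $a_{n+1}+2\le(a_n+2)\sigma_n/\sigma_{n-1}$, so $1\le a_n\le4$ for all $n$. Let $X$ be the metric graph with vertices $x_n,y_n$ $(n\ge1)$, edges $x_nx_{n+1}$ of length $e_n$, and edges $x_ny_n$ of length $2^na_n$. Put $Y=\{y_n:n\ge1\}$ and $f(y_n)=\gamma_n(\sigma_n2^na_n)$. For $i\in\{0,1\}$, extend $f$ by
$$
u_i(x_n)\eqdef\begin{cases}p_n&\text{if }n\equiv i\pmod 2,\\ \gamma_n(a_n)&\text{otherwise,}\end{cases}
$$
and by constant speed geodesics on the edges. Clearly $u_0\ne u_1$.

Fix $i$. By the choice of the lengths, $u_i$ has the same speed $s_n$ on $x_ny_n$ and on $x_nx_{n+1}$, namely $\sigma_n$ if $n\equiv i\pmod 2$ and $\sigma_{n-1}$ otherwise. Thus $s_n\le s_{n+1}\le2$, and $u_i$ is Lipschitz. Moreover, $u_i$ maps the arc $P_n=y_nx_nx_{n+1}y_{n+1}$ monotonically onto $[f(y_n),f(y_{n+1})]$, with speed at least $s_n$. If an open set $U\subseteq X\setminus Y$ meets $x_ny_n$ or $x_nx_{n+1}$, then the endpoints of a component of $U\cap P_n$ show that $\Lip_{\partial U}(u_i)\ge s_n$. Hence $\sup_U|\nabla u_i|\le\Lip_{\partial U}(u_i)$, and $u_i$ is an AMLE by~\eqref{eq:cut}.
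\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z$ is a scattered $\R$-tree, then bounded Lipschitz mappings into $Z$ have unique AMLEs by Theorem~\ref{thm:strong}. If $Z$ is also bounded, this covers all Lipschitz mappings.

Conversely, suppose that bounded Lipschitz mappings into $Z$ always have unique AMLEs. By~\eqref{eq:boundary}, every constant speed geodesic $[0,1]\to Z$ is an AMLE of its restriction to $\{0,1\}$. So $Z$ is uniquely geodesic, and by Kirk's theorem it is an $\R$-tree.

Assume that some compact subtree $K\subseteq Z$ has uncountably many leaves. Let $C$ be the set of leaves of $K$ each of whose neighborhoods contains uncountably many leaves of $K$. Since $K$ is separable, $C$ contains all but countably many of the leaves, so it is nonempty and has no isolated points. Let $T\subseteq K$ be the smallest subtree containing $C$. Every branch $J$ of $T$ meets $C$, because $T\setminus J$ is a subtree. As $J$ is open in $T$, it contains infinitely many points of $C$, and these are leaves of $T$. Theorem~\ref{thm:example} now gives a bounded mapping with two AMLEs into $T$, and by~\eqref{eq:boundary} both are AMLEs into $Z$. This contradiction shows that $Z$ is scattered.

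Finally, if uniqueness holds for all Lipschitz mappings into $Z$, then $Z$ is bounded by Lemma~\ref{l:unbounded}.
\end{proof}

\end{document}
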